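\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Fl{\mathrm{Fl}}
\def\Gr{\mathrm{Gr}}
\def\Inv{\mathrm{Inv}}
\def\Cov{\mathrm{Cov}}
\def\wt{\mathrm{wt}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\pair#1#2{\langle #1,#2^\vee\rangle}

\title[Branching rules for affine Schubert classes]{Branching rules for affine Schubert classes of classical type and their Schur $P$- and $Q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
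We give a cancellation-free rule that expands any Schubert class of the affine flag variety of $\SL_n$, $\Sp_{2n}$ or $\Spin_N$ in the Schubert basis for the next group of the same series.
The rule holds in equivariant homology.
By iteration, it gives combinatorial formulas for the Schur $P$- and $Q$-expansions of the $k$-Schur functions of types $B$, $C$ and $D$.
Formulas of this kind were previously available only in type $A$.
We also prove that the branching coefficients in $K$-homology alternate in sign, for every Levi subgroup of every simply connected simple group.
It follows that the affine analogues of the dual $K$-theoretic $P$- and $Q$-functions expand positively in the functions $gp_\lambda$ and $gq_\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The dual $K$-theoretic functions $gp_\lambda$ and $gq_\lambda$ of Nakagawa and Naruse~\cite{NN} represent Schubert classes in the $K$-homology of the infinite Lagrangian and orthogonal Grassmannians.
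Their generating functions were obtained by Iwao~\cite{Iw}.
They depend on a parameter $\beta$, and at $\beta=0$ they are the Schur functions $P_\lambda$ and $Q_\lambda$.

Up to homotopy, these two spaces are the limits of the affine Grassmannians of $\Sp_{2n}$ and $\Spin_N$ as the rank tends to infinity.
In finite rank, the homology Schubert classes are represented by the analogues of the \textit{$k$-Schur functions} \cite{LSS,Pon,IIS,BIS}, which are much less explicit.
A basic problem is to express them through the classes of infinite rank.
This reduces to the \textit{branching problem}: for consecutive groups $H\subset G$ of a classical series, expand the image of a Schubert class of $H$ in the Schubert basis of $G$.
Lam~\cite{La2} proved by geometry that the homology coefficients are nonnegative.
A combinatorial rule for them has been known only in type $A$ \cite{LLMS,BMPS}.

In this paper, we solve the branching problem in equivariant homology for all the classical series, and we do so on the full affine flag varieties.
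There are four kinds of inclusions, listed in Figure~\ref{fig:pairs}.

\begin{figure}[htbp]
\centering
\begin{tabular}{c|c|c|c|c}
Case & $H$ & $G$ & Range & Basis in infinite rank\\\hline\hline
(A) & $\SL_n$ & $\SL_{n+1}$ & $n\geq 2$ & $s_\lambda$\\\hline
(C) & $\Sp_{2n}$ & $\Sp_{2n+2}$ & $n\geq 1$ & $P_\lambda$\\\hline
(DB) & $\Spin_{2n}$ & $\Spin_{2n+1}$ & $n\geq 3$ & $Q_\lambda$\\\hline
(BD) & $\Spin_{2n+1}$ & $\Spin_{2n+2}$ & $n\geq 2$ & $Q_\lambda$
\end{tabular}
\caption{The four kinds of inclusions $H\subset G$.}
\label{fig:pairs}
\end{figure}

Let $W_H$ and $W_G$ be the affine Weyl groups, and let $\iota:\Fl_H\to\Fl_G$ be the embedding of affine flag varieties.
In Definition~\ref{def:path}, we introduce the \textit{branching paths} of $x\in W_H$.
These are decreasing chains from $x$ to the identity in the Bruhat order.
Each path $\pi$ spells a reduced word of an element $v(\pi)\in W_G$.
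Its weight $\wt(\pi)$ is a product of positive affine roots, multiplied in case (BD) by a power of $2$.

The main results (Theorems~\ref{thm:rule} and~\ref{thm:PQ}) can be stated as follows.

\begin{thm}\label{thm:intro}
Let $H\subset G$ be one of the inclusions in Figure~\ref{fig:pairs}.
\begin{enumerate}
\item For every $x\in W_H$, the equivariant class of the Schubert variety $X^H_x$ satisfies
\[
\iota_\ast[X^H_x]=\sum_{\pi}\wt(\pi)\,[X_{v(\pi)}],
\]
where $\pi$ runs over the branching paths of $x$.
\item Let $F^H_x$ be the symmetric function of a homology Schubert class of the affine Grassmannian of $H$.
For $H=\Sp_{2n}$, the coefficient of $P_\lambda$ in $F^H_x$ is the number of branching sequences from $x$ to $\lambda$ (Definition~\ref{def:seq}).
The same holds for $H=\SL_n$ and $s_\lambda$.
It holds for $H=\Spin_N$ and $Q_\lambda$ when each sequence is counted with its weight, a power of $2$.
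\end{enumerate}
\end{thm}

The idea of the proof is to translate a Schubert variety of $H$ inside $\Fl_G$, one simple reflection at a time.
Each step costs at most one application of the Chevalley formula to the line bundle of a root.
In general, this produces terms of both signs.
The key point (Proposition~\ref{prop:acute}) is that, for the inclusions above, the reflection can always be chosen so that no negative term appears.

In $K$-homology we prove the following (Theorem~\ref{thm:K} and Corollary~\ref{cor:gp}).

\begin{thm}\label{thm:introK}
Let $G$ be any simply connected simple group, and let $H$ be the derived group of a Levi subgroup.
In the bases of boundary ideal sheaves, the coefficients of $K_\ast(\Fl_H)\to K_\ast(\Fl_G)$ are structure constants of the $K$-cohomology of $\Fl_G$, and they alternate in sign.
In particular, the affine analogues of $gp_\lambda$ and $gq_\lambda$ are $\ZZ_{\geq0}[\beta]$-linear combinations of the $gp_\lambda$ and of the $gq_\lambda$, respectively.
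\end{thm}

Theorem~\ref{thm:intro} gives the constant terms of these last coefficients.
We do not obtain a cancellation-free rule for the terms of higher order in $\beta$.

The paper is organized as follows.
Section~\ref{sec:pre} fixes the notation.
Section~\ref{sec:rel} derives the relations that describe one step of the translation, and Section~\ref{sec:acute} shows that a positive step is always available.
The branching rule is proved in Section~\ref{sec:rule} and applied to symmetric functions in Section~\ref{sec:PQ}.
Section~\ref{sec:K} treats $K$-homology.
A length computation is postponed to the Appendix.

\subsection{Related works}

The positivity of the branching of $k$-Schur functions was conjectured by Lapointe, Lascoux and Morse~\cite{LLM}, and Lam~\cite{La1} identified the ungraded functions with Schubert classes.
Lam, Lapointe, Morse and Shimozono~\cite{LLMS} gave a branching rule in terms of $k$-shapes.
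Blasiak, Morse, Pun and Summers~\cite{BMPS} gave a second rule, which also covers the graded functions.
Case (A) of Theorem~\ref{thm:intro} gives a third rule in the ungraded setting and extends it to equivariant classes of affine flag varieties.
For the affine Grassmannians of $\SL_n\subset\SL_{n+1}$, the sign statement in Theorem~\ref{thm:introK} is due to Blasiak, Morse and Seelinger~\cite{BMS}.
Like them, we deduce it from the theorem of Baldwin and Kumar~\cite{BK}.

For the other classical groups, symmetric function models were constructed by Lam, Schilling and Shimozono~\cite{LSS} and by Pon~\cite{Pon}.
Equivariant models are due to Ikeda, Iwao and Shimozono~\cite{IIS} and to Brahma, Ikeda and Shimozono~\cite{BIS}.
The last paper poses the branching problem for $D_n\subset B_n\subset D_{n+1}$ in equivariant $K$-homology.
Together with the shifted tableau formula for $P_\lambda$, our theorem gives a positive monomial expansion in type $C$.
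Morse and Seelinger conjectured a different monomial expansion (see~\cite{FG}), which we do not address.

For Levi subgroups in finite type, the translates used here are the sections of the pattern map of Billey and Braden~\cite{BB}.
Bergeron and Sottile~\cite{BS} and Adeyemo and Sottile~\cite{AS} related them to Richardson varieties and structure constants, and Section~\ref{sec:K} is an affine version of that argument.
When $H$ is trivial, the recursion of Section~\ref{sec:rel} is the one behind the localization formula of Andersen, Jantzen, Soergel and Billey~\cite{Bi}.
In finite type $A$, the identity comparing two adjacent translates is the defining relation of the quasisymmetric divided differences of Nadeau, Spink and Tewari~\cite{NST}.

\section{Preliminaries}\label{sec:pre}

We refer to Kumar's book~\cite{Ku1} for the material of this section.

\subsection{Affine roots}

Let $G$ be a simply connected simple complex group with maximal torus $T$.
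Let $\Phi_G$ be the set of real affine roots $\alpha+k\delta$, with positive part $\Phi_G^+$ and simple roots $\alpha_0,\alpha_1,\dots$.
The affine Weyl group $W_G$ is generated by the reflections $s_\theta(\mu)=\mu-\pair{\mu}{\theta}\theta$ for $\theta\in\Phi_G$, where $\pair{\delta}{\theta}=0$.
We write $s_i=s_{\alpha_i}$, and $e$ for the identity.

To discuss signs, we regard affine roots as affine functions on the real Cartan subalgebra by setting $\delta=2$.
We fix a point $p^0$ in the open fundamental alcove, so that a root is positive exactly when it is positive at $p^0$.
For $z\in W_G$, let
\[
\Inv(z)=\{\theta\in\Phi_G^+\mid z^{-1}\theta<0\}=\{\theta\in\Phi_G^+\mid \theta(zp^0)<0\}.
\]
An index $i$ is a \textit{descent} of $z$ if $zs_i<z$.
In this case $\gamma=-z(\alpha_i)$ is positive and
\begin{equation}\label{eq:inv}
\Inv(z)=\Inv(zs_i)\sqcup\{\gamma\}.
\end{equation}

\subsection{Schubert classes}

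Let $I\subset G(\CC((t)))$ be the Iwahori subgroup, let $\Fl_G=G(\CC((t)))/I$, and let $X_w\subset\Fl_G$ be the closure of the $I$-orbit of $w\in W_G$.
Let $\Gr_G$ be the affine Grassmannian, and let $W_G^0$ be the set of elements with no descent other than $0$.
The projection $\Fl_G\to\Gr_G$ sends $[X_w]$ to the Schubert class $\xi_w$ if $w\in W_G^0$, and to zero otherwise.

We use homology equivariant for the product of $T$ and the loop rotation.
Its rational coefficient ring $S$ is generated by the weights of $T$ and the indeterminate $\delta$.
In the twisted group algebra $\mathrm{Frac}(S)\rtimes W_G$, put
\begin{equation}\label{eq:A}
A_i=\alpha_i^{-1}(s_i-1),\qquad\text{so that}\qquad s_i=1+\alpha_iA_i.
\end{equation}
A product $A_{i_1}\cdots A_{i_l}$ vanishes unless the word $i_1\cdots i_l$ is reduced.
If the word is reduced, the product depends only on $w=s_{i_1}\cdots s_{i_l}$ and is denoted by $A_w$.
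Localization embeds the equivariant homology of $\Fl_G$ in $\mathrm{Frac}(S)\rtimes W_G$ as a left $S$-module.
It sends the class of the fixed point $w$ to $w$, and $[X_w]$ to $A_w$ \cite{KK}, \cite[Chapter~11]{Ku1}.

For a linear form $\mu\in S$, we have $A_i\mu=s_i(\mu)A_i+\pair{s_i\mu}{\alpha_i}$.
Applying this along a reduced word gives the \textit{Chevalley formula}
\begin{equation}\label{eq:chev}
A_w\,\mu=w(\mu)A_w+\sum_{\substack{\theta\in\Inv(w)\\ \ell(s_\theta w)=\ell(w)-1}}\pair{w\mu}{\theta}\,A_{s_\theta w}.
\end{equation}
The corresponding objects for a subgroup $H$ are written $X^H_x$, $\xi^H_x$, $A^H_x$ and $\ell_H$.

\subsection{The four inclusions}

We use coordinates $a_1,\dots,a_N$, with $\alpha_i=a_i-a_{i+1}$ for $1\leq i<N$.
The remaining simple roots are
\[
\begin{array}{lll}
\SL_N: & \alpha_0=\delta-a_1+a_N, & \\
\Sp_{2N}: & \alpha_0=\delta-2a_1, & \alpha_N=2a_N,\\
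\Spin_{2N+1}: & \alpha_0=\delta-a_1-a_2, & \alpha_N=a_N,\\
\Spin_{2N}: & \alpha_0=\delta-a_1-a_2, & \alpha_N=a_{N-1}+a_N.
\end{array}
\]

In cases (A), (C) and (DB), the subgroup $H$ is normalized by $T$.
We have $\Phi_H^+=\Phi_H\cap\Phi_G^+$ and $W_H\subset W_G$.
In cases (A) and (C), $\Phi_H$ consists of the roots that do not involve $a_{n+1}$.
In case (DB), it consists of the long roots.
In these three cases we use the torus $T$ on both flag varieties.

In case (BD), the maximal torus of $H$ is the subtorus of $T$ given by $a_{n+1}=0$.
We use this subtorus on both flag varieties.

\section{Algebraic relations of translated Schubert classes}\label{sec:rel}

Put $\cW=W_G$ in cases (A), (C) and (DB), and $\cW=W_H$ in case (BD).
The length, descents and inversions of $z\in\cW$ always refer to the Coxeter group $\cW$ and its simple roots.
Define
\begin{gather*}
\Inv_H(z)=\Inv(z)\cap\Phi_H,\qquad \ell_H(z)=|\Inv_H(z)|,\\
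\Cov(z)=\{\theta\in\Inv_H(z)\mid \ell_H(s_\theta z)=\ell_H(z)-1\}.
\end{gather*}

\begin{defi}
A descent $i$ of $z\in\cW$ is \textit{plain} if $z(\alpha_i)\in\Phi_H$ in cases (A), (C) and (DB), and if $i\neq n$ in case (BD).
\end{defi}

In this section, we attach to each $z\in\cW$ an element $Z_z$ of the localized homology of $\Fl_G$ such that
\begin{equation}\label{eq:Zx}
Z_e=1,\qquad Z_x=\iota_\ast[X^H_x]\quad(x\in W_H),
\end{equation}
and we find a recursion for these elements.

\subsection{Cases (A), (C) and (DB)}

The group $W_H$ acts simply transitively on the alcoves of the hyperplane arrangement of $\Phi_H$.
Let $\mathfrak{a}_H$ be the alcove of this arrangement that contains $p^0$.
Every $z\in W_G$ then has a unique factorization
\begin{equation}\label{eq:xu}
z=xu,\qquad x\in W_H,\quad up^0\in\mathfrak{a}_H.
\end{equation}
The points $zp^0$ and $xp^0$ lie in the same alcove of $\Phi_H$, so $\Inv_H(z)=\Inv_H(x)$.
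We define
\[
Z_z=A^H_x\,u\ \in\ \mathrm{Frac}(S)\rtimes W_G.
\]
Since $\iota_\ast$ preserves the classes of fixed points, \eqref{eq:Zx} holds.

\begin{lemma}\label{lem:rel1}
Let $i$ be a descent of $z$, and put $z'=zs_i$ and $\gamma=z'(\alpha_i)$.
\begin{enumerate}
\item If $i$ is plain, then $Z_z=Z_{z'}A_i$.
\item If $i$ is not plain, then
\[
Z_z=Z_{z'}+\Bigl(\gamma Z_{z'}+\sum_{\theta\in\Cov(z')}\pair{\gamma}{\theta}Z_{s_\theta z'}\Bigr)A_i.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z'=xu$ be the factorization \eqref{eq:xu} of $z'$, and put $\mu=u(\alpha_i)$.
Thus $x(\mu)=\gamma$.

(1): Here $\mu\in\Phi_H$, and $\mu$ is positive on $\mathfrak{a}_H$ because $\mu(up^0)=\alpha_i(p^0)>0$.
The alcove of $\Phi_G$ containing $up^0$ lies in $\mathfrak{a}_H$ and has a facet on the hyperplane $\mu=0$.
This hyperplane is therefore a wall of $\mathfrak{a}_H$, and $\mu$ is a simple root of $H$.
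The factorization of $z$ is $(xs_\mu)u$, and $xs_\mu>x$ because $x(\mu)>0$.
Hence
\[
Z_z=A^H_x\,\mu^{-1}(s_\mu-1)\,u=A^H_x\,u\,\alpha_i^{-1}(s_i-1)=Z_{z'}A_i.
\]

(2): By \eqref{eq:inv}, we have $\Inv_H(z)=\Inv_H(z')$, so the factorization of $z$ is $x(us_i)$.
From \eqref{eq:A}, we get
\[
Z_z=Z_{z'}s_i=Z_{z'}+(A^H_x\mu)\,u\,A_i.
\]
Now apply \eqref{eq:chev} for $H$ to $A^H_x\mu$.
The result follows because $(s_\theta x)u$ is the factorization of $s_\theta z'$ for every $\theta\in\Phi_H$.
\end{proof}

\subsection{Case (BD)}

Let $\mu\mapsto\overline{\mu}$ be the specialization $a_{n+1}=0$, with image $\overline{S}$.
No root of $G$ specializes to zero.
The homology of $\Fl_G$ therefore embeds in
\[
M=\bigoplus_{w\in W_G}\mathrm{Frac}(\overline{S})\,w.
\]
The group $W_G$, the ring $S$ and the inverses of roots act on $M$ from the right, with $w\cdot\mu=\overline{w(\mu)}\,w$.
The class $[X_w]$ is $1\cdot A_w$.

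The map $\iota$ sends the fixed point $x\in W_H$ to $\tilde{x}\in W_G$.
Here $x\mapsto\tilde{x}$ is the homomorphism with $s_i\mapsto s_i$ for $i<n$ and $s_n\mapsto s_ns_{n+1}$.
The element $s_ns_{n+1}$ changes the signs of $a_n$ and $a_{n+1}$, so $\overline{\tilde{x}(\mu)}=x(\overline{\mu})$.
Consequently, for $b\in\mathrm{Frac}(\overline{S})\rtimes W_H$,
\begin{equation}\label{eq:fold}
\iota_\ast(bx)=\iota_\ast(b)\,\tilde{x},\qquad \iota_\ast(b\,\overline{\mu})=\iota_\ast(b)\,\mu.
\end{equation}
We define $Z_z=\iota_\ast(A^H_z)$ for $z\in W_H$.

\begin{lemma}\label{lem:rel2}
Let $i$ be a descent of $z\in W_H$, and put $z'=zs_i$ and $\gamma=z'(\alpha_i)\in\Phi_H^+$.
\begin{enumerate}
\item If $i<n$, then $Z_z=Z_{z'}A_i$.
\item If $i=n$, then
\[
Z_z=Z_{z'}(A_n+A_{n+1})+\Bigl(\gamma Z_{z'}+\sum_{\theta\in\Cov(z')}\pair{\gamma}{\theta}Z_{s_\theta z'}\Bigr)A_nA_{n+1}.
\]
\end{enumerate}
\end{lemma}

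\begin{proof}
(1) follows from \eqref{eq:fold}, because $H$ and $G$ have the same $i$-th simple root for $i<n$.

(2): The last two simple roots of $G$ are $\mu_-=a_n-a_{n+1}$ and $\mu_+=a_n+a_{n+1}$.
They are orthogonal, so \eqref{eq:A} gives
\[
s_ns_{n+1}-1=\mu_-A_n+\mu_+A_{n+1}+\mu_-\mu_+A_nA_{n+1}.
\]
Both roots specialize to $a_n$, the last simple root of $H$.
By \eqref{eq:fold},
\[
Z_z=\iota_\ast(A^H_{z'}a_n^{-1})(s_ns_{n+1}-1)=Z_{z'}(A_n+A_{n+1})+\iota_\ast(A^H_{z'}a_n)A_nA_{n+1}.
\]
It remains to apply \eqref{eq:chev} to $A^H_{z'}a_n$.
\end{proof}

\section{Acute descents}\label{sec:acute}

The only coefficients in Lemmas~\ref{lem:rel1} and~\ref{lem:rel2} that can be negative are the integers $\pair{\gamma}{\theta}$.
In this section, we show that negative values can be avoided.

\begin{defi}
A descent $i$ of $z\in\cW$ is \textit{acute} if $\gamma=-z(\alpha_i)$ satisfies $\pair{\gamma}{\theta}\geq0$ for all $\theta\in\Inv_H(z)$.
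\end{defi}

In case (C), we restrict attention to the set
\[
\cZ=\{z\in W_G\mid z^{-1}(a_{n+1})\in\{a_1,\dots,a_{n+1}\}\}.
\]
In the other cases, we put $\cZ=\cW$.

\begin{prop}\label{prop:acute}
The set $\cZ$ has the following properties.
\begin{enumerate}
\item It contains $W_H$ and is stable under left multiplication by $W_H$.
If $z\in\cZ$ and $i$ is a descent of $z$, then $zs_i\in\cZ$.
\item If $z\in\cZ$ is not the identity and has no plain descent, then $z$ has an acute descent.
\end{enumerate}
\end{prop}

We first restate the definition.
Put $p=z^{-1}p^0$, so that $\alpha(p)=(z\alpha)(p^0)$ for every root $\alpha$.
Then $i$ is a descent of $z$ exactly when $\alpha_i(p)<0$.
The map $\theta\mapsto\alpha=-z^{-1}\theta$ identifies $\Inv_H(z)$ with the set of positive roots $\alpha\in z^{-1}\Phi_H$ such that $\alpha(p)<0$.
Under this map, $\pair{\gamma}{\theta}=\pair{\alpha_i}{\alpha}$.
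Hence a descent $i$ is acute if and only if
\begin{equation}\label{eq:test}
\alpha(p)>0\quad\text{for every positive root $\alpha\in z^{-1}\Phi_H$ with $\pair{\alpha_i}{\alpha}<0$.}
\end{equation}
Part (1) of the proposition needs a proof only in case (C).

\subsection{Cases (DB) and (BD)}

In both cases $\cW$ is the affine Weyl group of $\Spin_{2n+1}$, and every descent other than $n$ is plain.
Suppose that $z\neq e$ has no plain descent.
Then $\alpha_j(p)>0$ for $0\leq j<n$, and $a_n(p)<0$.
The positive roots $\alpha$ of $\Spin_{2n+1}$ with $\pair{a_n}{\alpha}<0$ are
\[
a_j-a_n+k\delta,\qquad \delta-a_j-a_n+k\delta,\qquad \delta-a_n+k\delta\qquad(j<n,\ k\geq0).
\]
Roots of the third kind are positive at $p$ because $a_n(p)<0$.
The roots $a_j-a_n$ and
\[
\delta-a_j-a_n=\alpha_0+(a_1-a_j)+(a_2-a_n)
\]
are nonnegative combinations of $\alpha_0,\dots,\alpha_{n-1}$, so roots of the first two kinds are positive at $p$ as well.
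By \eqref{eq:test}, the descent $n$ is acute.

\subsection{Case (A)}\label{sec:caseA}

Let $N=n+1$.
Extend the coordinates to all $j\in\ZZ$ by $a_{j+N}=a_j-\delta$, and write $p_j=a_j(p)$.
The positive roots are the functions $a_j-a_l$ with $j<l$ and $j\not\equiv l\pmod N$.
We read the indices of simple roots modulo $N$.

There is an integer $m$ such that $z^{-1}\Phi_H$ consists of the roots $a_j-a_l$ with $j,l\not\equiv m\pmod N$.
Call an index \textit{free} if it is not congruent to $m$.
The descents that are not plain lie in $\{m-1,m\}$.

A positive root $\alpha\in z^{-1}\Phi_H$ is orthogonal to $a_m$.
Thus $\pair{\alpha_m}{\alpha}<0$ exactly when $\alpha=a_{m+1}-a_j$ for a free index $j>m+1$.
Similarly, $\pair{\alpha_{m-1}}{\alpha}<0$ exactly when $\alpha=a_j-a_{m-1}$ for a free index $j<m-1$.
By \eqref{eq:test}, we obtain two criteria:
\begin{align}
&\text{a descent $m$ is acute if $p_{m+1}>p_j$ for all free $j>m+1$;}\label{eq:up}\\
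&\text{a descent $m-1$ is acute if $p_{m-1}<p_j$ for all free $j<m-1$.}\label{eq:down}
\end{align}
If $z$ has no plain descent, then $p_{m+1}>p_{m+2}>\dots>p_{m+N-1}$.
Since $p_{j+N}=p_j-2$, both criteria are satisfied, and every descent is acute.

\subsection{Case (C)}

Let $N=n+1$, and let $z\in\cZ$ with $z^{-1}(a_N)=a_m$.
The number $c=a_m(p)=a_N(p^0)$ satisfies $0<c<1$.

We first prove part (1).
The group $W_H$ fixes $a_N$, which gives the first sentence.
Next, $s_i(a_m)$ belongs to $\{a_1,\dots,a_N\}$ unless $(i,m)$ is $(0,1)$ or $(N,N)$.
In these two situations $\alpha_i(p)$ equals $2-2c$ and $2c$, respectively, so $i$ is not a descent.

For part (2), extend the coordinates to all $j\in\ZZ$ by
\[
a_{1-j}=\delta-a_j,\qquad a_{2N+1-j}=-a_j,
\]
and write $p_j=a_j(p)$.
Then $a_{j+2N}=a_j-\delta$, and each $a_j-a_{j+1}$ is a simple root.
The positive roots are the functions $a_j-a_l$ with $j<l$ and $j\not\equiv l\pmod{2N}$.
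Call an index \textit{free} if it is congruent to neither $m$ nor $1-m$ modulo $2N$.
The set $z^{-1}\Phi_H$ consists of the roots $a_j-a_l$ with $j$ and $l$ free.
As in \S\ref{sec:caseA}, the descents that are not plain lie in $\{m-1,m\}$.
The same argument shows that \eqref{eq:up} is valid for $m<N$ and that \eqref{eq:down} is valid for $m>1$.

The free indices form the intervals
\[
B_1=[2-m,\,m-1],\qquad B_0=[m+1,\,2N-m],\qquad B_{k-2}=B_k+2N\quad(k\in\ZZ).
\]
The values $p_j$ with $j\in B_k$ are symmetric about the integer $k$.
Suppose that $z\neq e$ has no plain descent.
Then $p_j$ decreases on each interval $B_k$.

If $m=1$, the intervals $B_k$ with $k$ odd are empty, and the only descent is $1$.
It is acute by \eqref{eq:up}.
If $m=N$, the intervals with $k$ even are empty, and the only descent is $N-1$.
It is acute by \eqref{eq:down}.

Let $1<m<N$, and put $r=1-p_{m-1}$ and $r'=p_{m+1}$.
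The extreme values of $p_j$ on $B_k$ are $k\pm r$ for odd $k$, and $k\pm r'$ for even $k$.
Hence the condition in \eqref{eq:up} holds when $r'>r-1$, and the condition in \eqref{eq:down} holds when $r>r'-1$.
Since $z$ has a descent, the smaller of the two numbers
\[
\alpha_{m}(p)=c-r',\qquad \alpha_{m-1}(p)=1-r-c
\]
is negative.
If $\alpha_m(p)\leq\alpha_{m-1}(p)$, then $r'\geq r-1+2c>r-1$, so $m$ is an acute descent.
Otherwise $r>r'+1-2c>r'-1$, so $m-1$ is an acute descent.
This completes the proof of Proposition~\ref{prop:acute}.\qed

\section{The branching rule}\label{sec:rule}

\subsection{Branching paths}

Let $z\in\cZ$ with $z\neq e$.
Let $i$ be the smallest plain descent of $z$ if there is one, and the smallest acute descent otherwise.
This index exists by Proposition~\ref{prop:acute}.
Put $z'=zs_i$ and $\gamma=z'(\alpha_i)$.
The \textit{moves} from $z$ are listed in Figure~\ref{fig:moves}.
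Each has a target, a weight, and a label, which is a word in the simple reflections of $W_G$.

\begin{figure}[htbp]
\centering
\begin{tabular}{c|c|c|c|c}
Descent $i$ & Target & Weight & Label in (A), (C), (DB) & Label in (BD)\\\hline\hline
plain & $z'$ & $1$ & $s_i$ & $s_i$\\\hline
 & $z'$ & $1$ & empty & $s_n$ or $s_{n+1}$\\
not plain & $z'$ & $\gamma$ & $s_i$ & $s_ns_{n+1}$\\
 & $s_\theta z'$ & $\pair{\gamma}{\theta}$ & $s_i$ & $s_ns_{n+1}$
\end{tabular}
\caption{The moves from $z$.
In case (BD), the second row stands for two moves.
The last row gives one move for each $\theta\in\Cov(z')$ with $\pair{\gamma}{\theta}>0$.}
\label{fig:moves}
\end{figure}

Every target lies in $\cZ$ by Proposition~\ref{prop:acute}~(1).
Every target is also shorter than $z$, since $\theta\in\Inv(z')$ implies $s_\theta z'<z'$.

The weights in the last row are easy to describe.
In cases (A) and (C), the root $\gamma$ involves $a_{n+1}$ and $\theta$ does not.
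In case (DB), $\gamma$ is short and $\theta$ is long.
In these three cases, the weight is therefore $1$.
In case (BD), it is $1$ if $\theta$ is long and $2$ if $\theta$ is short.

\begin{defi}\label{def:path}
The \textit{word} of a sequence of consecutive moves is the concatenation of their labels, with later labels written to the left.
A \textit{branching path} of $z\in\cZ$ is a sequence $\pi$ of consecutive moves from $z$ to $e$ whose word is reduced.
We write $v(\pi)\in W_G$ for the product of this word, and $\wt(\pi)$ for the product of the weights of the moves.
\end{defi}

\begin{thm}\label{thm:rule}
For $x\in W_H$, we have
\[
\iota_\ast[X^H_x]=\sum_{\pi}\wt(\pi)\,[X_{v(\pi)}]
\]
in equivariant homology, where $\pi$ runs over the branching paths of $x$.
For $x\in W_H^0$, we have in the equivariant homology of $\Gr_G$
\begin{equation}\label{eq:Gr}
\iota_\ast\xi^H_x=\sum_{\pi:\ v(\pi)\in W_G^0}\wt(\pi)\,\xi_{v(\pi)}.
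\end{equation}
\end{thm}

\begin{proof}
Let $z\in\cZ$ with $z\neq e$.
If the selected descent is not plain, it is acute.
Since $\Cov(z')\subset\Inv_H(z)$ by \eqref{eq:inv}, none of the integers $\pair{\gamma}{\theta}$ with $\theta\in\Cov(z')$ is negative.
The moves from $z$ therefore account for all the nonzero terms in Lemmas~\ref{lem:rel1} and~\ref{lem:rel2}.
These lemmas thus say that
\[
Z_z=\sum_{\text{moves from }z}(\text{weight})\cdot Z_{\text{target}}\cdot A_{\text{label}}.
\]
We iterate this identity until every target is $e$.
A sequence of moves with word $s_{i_1}\cdots s_{i_l}$ contributes its weight times $A_{i_1}\cdots A_{i_l}$, which vanishes unless the word is reduced.
Hence $Z_z=\sum_\pi\wt(\pi)A_{v(\pi)}$, summed over the branching paths of $z$.
The first formula now follows from \eqref{eq:Zx}.
The second follows by projecting to $\Gr_G$.
\end{proof}

In ordinary homology, the same formulas hold with the moves of weight $\gamma$ omitted.

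\subsection{Examples}

Both examples are in the ordinary homology of affine Grassmannians.

\begin{example}\label{ex:C}
Consider $\Sp_4\subset\Sp_6$ and $x=s_0s_1s_0s_2s_1s_0\in W_H^0$.
Rescale so that $\delta=8$, and take $p^0=(3,2,1)$.
We record $z$ by the point $z^{-1}p^0$, and underline the coordinate $a_m$.
The first three moves are plain:
\[
(13,6,\underline{1})\xrightarrow{s_0}(-5,6,\underline{1})\xrightarrow{s_1}(6,-5,\underline{1})\xrightarrow{s_0}(2,-5,\underline{1}).
\]
The only descent is now $2$, which is not plain.
The move with empty label is followed by a move with label $s_3$, and $s_3s_0s_1s_0\notin W_G^0$.
The three moves with label $s_2$ lead to $(5,\underline{1},-2)$, $(2,\underline{1},-3)$ and $(2,\underline{1},5)$.
From the first of these, the next label is $s_0$, and the word is no longer reduced.
The other two give three paths in all:
\begin{align*}
&(2,\underline{1},-3)\xrightarrow{s_3}(2,\underline{1},3)\xrightarrow{s_2}(3,2,\underline{1}),\\
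&(2,\underline{1},-3)\xrightarrow{s_3}(2,\underline{1},3)\longrightarrow(2,3,\underline{1})\xrightarrow{s_1}(3,2,\underline{1}),\\
&(2,\underline{1},5)\longrightarrow(2,5,\underline{1})\xrightarrow{s_1}(5,2,\underline{1})\xrightarrow{s_0}(3,2,\underline{1}).
\end{align*}
Hence $\iota_\ast\xi^H_x$ is the sum of the classes indexed by
\[
(s_0)(s_2s_3s_2s_1s_0),\qquad(s_1s_0)(s_3s_2s_1s_0),\qquad(s_0)(s_1s_0)(s_2s_1s_0).
\]
\end{example}

\begin{example}
Consider $\Spin_5\subset\Spin_6$ and $x=s_1s_2s_0$.
A plain move with label $s_0$ leads to $s_1s_2$, where $\gamma=a_1$ and $\Cov(s_1)=\{\alpha_1\}$.
We obtain
\[
\iota_\ast\xi^H_x=\xi_{s_1s_2s_0}+\xi_{s_1s_3s_0}+\xi_{s_2s_3s_0}.
\]
Under the isomorphisms $\Spin_5\cong\Sp_4$ and $\Spin_6\cong\SL_4$, this is the classical identity $P_{(3)}=s_{(3)}+s_{(1,1,1)}+s_{(2,1)}$.
\end{example}

\section{Schur $P$- and $Q$-expansions}\label{sec:PQ}

\subsection{Symmetric functions of Schubert classes}

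Let $V$ be the vector representation of a classical group $G$.
A point $g\in\Gr_G$ determines the lattice $L=gL_0$, where $L_0=V[[t]]$.
On each Schubert variety, the quotient $L/t^kL_0$ is a vector bundle for large $k$.
This defines a virtual bundle $L_0-L$ of rank zero.
Writing $c_y=\sum_ry^rc_r$ for the Chern polynomial, we put
\[
F^G_w(y)=\int_{\xi_w}\prod_{j\geq1}c_{y_j}(L_0-L)\qquad(w\in W_G^0).
\]

For $\SL_{k+1}$, these are the $k$-Schur functions~\cite{La1}.
For the other groups, set $\delta=0$.
The integrand then restricts, at the fixed point of a coweight $\nu$, to
\[
\prod_{i,j}\left(\frac{1+a_iy_j}{1-a_iy_j}\right)^{\nu_i},
\]
up to the sign convention for the $a_i$.
This is the assignment used in \cite{IIS,BIS}, so $F^G_w$ is the non-equivariant homology specialization of the Schubert representatives defined there.
In particular, for $\Sp_{2n}$ it is the function $P^{(n)}_w$ of~\cite{LSS}.

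The following stability property is well known.

\begin{lemma}\label{lem:stable}
Suppose that the rank of $G$ exceeds $2d$.
The elements of $W_G^0$ of length $d$ are indexed by the partitions $\lambda$ of $d$ if $G$ is special linear, and by the strict partitions of $d$ otherwise.
For the element $w_\lambda$ indexed by $\lambda$, the function $F^G_{w_\lambda}$ is $s_\lambda$, $P_\lambda$ or $Q_\lambda$, according as $G$ is a special linear, symplectic or spin group.
\end{lemma}

\begin{proof}
We may assume $d\geq1$.
The support of an element of $W_G^0$ of length $d$ is a connected set of at most $d$ nodes containing $0$.
It therefore omits the node $d$ in type $A$, and the last node in the other types.
The orbit of the base point of $\Gr_G$ under the corresponding parahoric subgroup is an ordinary, Lagrangian or maximal orthogonal Grassmannian.
The classes in question are its Schubert classes of dimension $d$.

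On this orbit, $c(L_0-L)$ is the total Chern class of the tautological quotient bundle $\mathcal{Q}$.
Substitute $c_r(\mathcal{Q})$ for $h_r$ in type $A$, and for $Q_{(r)}$ in the other types.
The dual Schubert basis of the cohomology is then given by $s_\lambda$, $Q_\lambda$ and $P_\lambda$, respectively.
This is Giambelli's formula in the first case and Pragacz's theorem~\cite{Pr} in the other two.
By the Cauchy identities~\cite[I.4, III.8]{Mac}, the integrand equals $\sum_\lambda s_\lambda\,s_\lambda(y)$ in type $A$, and $\sum_\lambda Q_\lambda\,P_\lambda(y)=\sum_\lambda P_\lambda\,Q_\lambda(y)$ otherwise.
The lemma follows.
\end{proof}

\subsection{The expansion formula}

Let $H$ be $\SL_n$ with $n\geq2$, $\Sp_{2n}$ with $n\geq1$, or $\Spin_N$ with $N\geq5$.
Let $x\in W_H^0$ have length $d$.
Fix a chain $H=H_0\subset H_1\subset\dots\subset H_r$ of inclusions from Figure~\ref{fig:pairs} such that the rank of $H_r$ exceeds $2d$.

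\begin{defi}\label{def:seq}
A \textit{branching sequence from $x$ to $\lambda$} consists of elements $x_j\in W^0_{H_j}$, with $x_0=x$ and $x_r=w_\lambda$, together with paths $\pi_1,\dots,\pi_r$.
Each $\pi_j$ is a branching path of $x_{j-1}$ for $H_{j-1}\subset H_j$ that has no move of weight $\gamma$ and satisfies $v(\pi_j)=x_j$.
The \textit{weight} of the sequence is $\prod_j\wt(\pi_j)$.
\end{defi}

The weight is $1$ for special linear and symplectic groups, and a power of $2$ for spin groups.
Let $b_{x,\lambda}$ be the sum of the weights of all branching sequences from $x$ to $\lambda$.

\begin{thm}\label{thm:PQ}
We have
\[
F^{\Sp_{2n}}_x=\sum_\lambda b_{x,\lambda}P_\lambda,\qquad
F^{\Spin_N}_x=\sum_\lambda b_{x,\lambda}Q_\lambda,\qquad
F^{\SL_n}_x=\sum_\lambda b_{x,\lambda}s_\lambda.
\]
\end{thm}

\begin{proof}
Applying \eqref{eq:Gr} $r$ times in ordinary homology, we see that the image of $\xi^H_x$ in $H_\ast(\Gr_{H_r})$ is $\sum_\lambda b_{x,\lambda}\xi_{w_\lambda}$.
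The vector representation of $H_r$ restricts to the sum of the vector representation of $H$ and a trivial representation.
Hence the virtual bundle $L_0-L$ of $H_r$ restricts to that of $H$.
By the projection formula, $F^H_x=\sum_\lambda b_{x,\lambda}F^{H_r}_{w_\lambda}$.
Lemma~\ref{lem:stable} completes the proof.
\end{proof}

A shorter chain often suffices.
For instance, $P^{(n)}_w$ is already a single Schur $P$-function when $\ell(w)\leq2n$ \cite{IIS}.
Thus Example~\ref{ex:C} gives
\[
P^{(2)}_{s_0s_1s_0s_2s_1s_0}=P_{(5,1)}+P_{(4,2)}+P_{(3,2,1)}.
\]

\section{$gp_\lambda$- and $gq_\lambda$-expansions}\label{sec:K}

In this section, $G$ is any simply connected simple group, and $K$-theory is not equivariant.

\subsection{Branching to a Levi subgroup}

Let $K_\ast(\Fl_G)$ be the direct limit of the Grothendieck groups of coherent sheaves on the Schubert varieties.
It has the basis $\cI_w=[\cO_{X_w}(-\partial X_w)]$, and $[\cO_{X_w}]=\sum_{v\leq w}\cI_v$.
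Let $X^v$ be the opposite Schubert variety in the thick flag variety, and let $\cO^v$ be the class of its structure sheaf.
We use the following results of Kumar~\cite{Ku2} and of Baldwin and Kumar~\cite{BK}.

\begin{itemize}
\item[(K1)] For $u\leq w$, the intersection $X^u\cap X_w$ is reduced and irreducible of dimension $\ell(w)-\ell(u)$.
The higher Tor sheaves of $\cO_{X^u}$ and $\cO_{X_w}$ vanish.
\item[(K2)] The Euler characteristic pairing satisfies $\langle\cO^v,\cI_w\rangle=\delta_{v,w}$.
\item[(K3)] The structure constants defined by $\cO^u\cO^v=\sum_wc^w_{u,v}\cO^w$ vanish unless $w\geq u$, and they satisfy $(-1)^{\ell(w)-\ell(u)-\ell(v)}c^w_{u,v}\geq0$.
\end{itemize}

Let $\eta$ be an element of the coroot lattice, and let $H$ be the derived group of its centralizer.
Every Levi subgroup containing $T$ is such a centralizer.
Let $u\in W_G$ be the translation by $2M\eta$, where $M$ is a positive integer; the factor $2$ comes from the normalization $\delta=2$.
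The element $u$ is represented by a power of $\eta(t)$, which commutes with $H(\CC((t)))$.

Fix $x\in W_H$.
In the Appendix, we show that for all sufficiently large $M$,
\begin{equation}\label{eq:length}
\ell(x'u)=\ell_H(x')+\ell(u)\qquad\text{for every $x'\leq x$ in $W_H$.}
\end{equation}

\begin{thm}\label{thm:K}
If \eqref{eq:length} holds, then
\[
\iota_\ast\cI^H_x=\sum_{v\in W_G}c^{xu}_{u,v}\,\cI_v.
\]
In particular, the coefficient of $\cI_v$ is zero or has the sign $(-1)^{\ell_H(x)-\ell(v)}$.
For $x\in W_H^0$, the same formula holds in $K_\ast(\Gr_G)$ with the sum restricted to $v\in W_G^0$.
\end{thm}

\begin{proof}
Let $Y=u\cdot\iota(X^H_x)$, an irreducible variety of dimension $\ell_H(x)$.
The representative of $u$ is a product of elements of root subgroups.
These act trivially on $K_\ast(\Fl_G)$ by homotopy invariance, so $[\cO_Y]=\iota_\ast[\cO_{X^H_x}]$.

Since $u$ commutes with the loop group of $H$, it carries the open cell of $X^H_x$ into the $I$-orbit of $xu$.
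For the same reason, it carries the intersection of $X^H_x$ with the opposite big cell into the orbit of $u$ under the opposite Iwahori subgroup.
Both subsets are dense in $X^H_x$, so $Y\subset X^u\cap X_{xu}$.
By (K1) and \eqref{eq:length}, we have $Y=X^u\cap X_{xu}$.
Comparing torus fixed points, we see that the Bruhat interval $[u,xu]$ consists of the elements $x'u$ with $x'\leq x$ in $W_H$.

Now (K1)--(K3) give
\[
\sum_{x'\leq x}\langle\cO^v,\iota_\ast\cI^H_{x'}\rangle
=\langle\cO^v,[\cO_Y]\rangle
=\langle\cO^u\cO^v,[\cO_{X_{xu}}]\rangle
=\sum_{x'\leq x}c^{x'u}_{u,v}.
\]
The same identity holds, with the same $u$, when $x$ is replaced by any smaller element of $W_H$.
By induction, $\langle\cO^v,\iota_\ast\cI^H_x\rangle=c^{xu}_{u,v}$, which is the desired formula.
The sign follows from (K3) and \eqref{eq:length}.

Finally, the projection to the affine Grassmannian sends $\cI_v$ to the class of the corresponding boundary ideal sheaf if $v\in W_G^0$, and to zero otherwise.
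The same is true for $H$, and the last assertion follows.
\end{proof}

\subsection{Affine $gp$- and $gq$-functions}

Let $H$ be $\Sp_{2n}$ or $\Spin_N$, and let $x\in W_H^0$ have length $d$.
Choose $G=\Sp_{2n+2m}$ or $G=\Spin_{N+2m}$ of rank greater than $2d$.
Then $H$ is the derived group of a Levi subgroup of $G$.
The class $\iota_\ast\cI^H_x\in K_\ast(\Gr_G)$ is supported in dimension $d$, so Lemma~\ref{lem:stable} allows us to write
\[
\iota_\ast\cI^H_x=\sum_{|\lambda|\leq d}k_{x,\lambda}\,\cI_{w_\lambda},\qquad k_{x,\lambda}\in\ZZ.
\]

The classes $\cI_{w_\lambda}$ are dual to the Schubert structure sheaves of the Lagrangian or orthogonal Grassmannian that appears in the proof of Lemma~\ref{lem:stable}.
By Ikeda and Naruse~\cite{IN}, these structure sheaves are represented at $\beta=-1$ by $GQ_\lambda$ and $GP_\lambda$, respectively.
The functions $gp_\lambda$ and $gq_\lambda$ are by definition dual to $GQ_\lambda$ and $GP_\lambda$, so they represent the classes $\cI_{w_\lambda}$.
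Restoring $\beta$ by homogeneity, we find that $\cI^H_x$ is represented by
\[
g^H_x=
\begin{cases}
\sum_\lambda k_{x,\lambda}(-\beta)^{d-|\lambda|}gp_\lambda & (H=\Sp_{2n}),\\[2pt]
\sum_\lambda k_{x,\lambda}(-\beta)^{d-|\lambda|}gq_\lambda & (H=\Spin_N).
\end{cases}
\]

\begin{cor}\label{cor:gp}
The coefficient of $gp_\lambda$ or $gq_\lambda$ in $g^H_x$ is a nonnegative integer times $\beta^{d-|\lambda|}$.
When $|\lambda|=d$, it is the number $b_{x,\lambda}$ of Theorem~\ref{thm:PQ}.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:K}.
For the second, pass to the graded group of the filtration by dimension of support.
There $\cI^H_x$ and $\cI_{w_\lambda}$ become the homology classes $\xi^H_x$ and $\xi_{w_\lambda}$.
\end{proof}

\appendix

\section{Proof of \eqref{eq:length}}

Let $R$ be the set of finite roots $\alpha$ of $G$ with $\alpha(\eta)>0$.
Every finite root lies in $R$, lies in $-R$, or is a root of $H$.
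For a point $p$ on no root hyperplane, put
\[
f(p)=\sum_{\alpha\in R}\lfloor\alpha(p)/2\rfloor.
\]
The finite Weyl group of $H$ permutes $R$, so $\sum_{\alpha\in R}\alpha$ vanishes on the coroots of $H$.
Hence $f$ is invariant under both the finite Weyl group and the translations in $W_H$, and thus under all of $W_H$.

The length of $x'u$ is the number of root hyperplanes separating $p^0$ from $x'up^0=x'p^0+2M\eta$.
Exactly $\ell_H(x')$ of them belong to $\Phi_H$, because the finite roots of $H$ vanish on $\eta$.
Take $M$ so large that $\alpha(x'p^0)+2M\alpha(\eta)>\alpha(p^0)$ for all $\alpha\in R$ and all $x'\leq x$.
Then the number of the remaining hyperplanes is
\[
f(x'p^0)+M\sum_{\alpha\in R}\alpha(\eta)-f(p^0)=M\sum_{\alpha\in R}\alpha(\eta).
\]
This number does not depend on $x'$, and for $x'=e$ it equals $\ell(u)$.
This proves \eqref{eq:length}.\qed

\end{document}
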